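\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\backslash}
\newcommand{\sm}{\smallsetminus}
\newcommand{\PK}{\mathcal K}
\newcommand{\X}{\mathcal X}
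\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PHE}{\mathbf{Ph}}
\newcommand{\defin}[1]{\textbf{#1}}

\title{On the space of subgroups of graphs of polycyclic groups: perfect kernel and phenotype}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the perfect kernel of the space of subgroups of every non-amenable fundamental group of a finite graph of virtually polycyclic groups: it consists of the subgroups whose quotient of the Bass-Serre tree is infinite. We split it into countably many invariant locally closed pieces, each containing a dense conjugacy class. Outside one exceptional family, the pieces are the fibers of an explicit phenotype, and we decide on which of them the action is highly topologically transitive. This answers a question of Bontemps on generalized Baumslag-Solitar groups of higher rank. The formula for the perfect kernel fails for graphs of Noetherian groups and for graphs of finitely presented metabelian groups.
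\end{abstract}

{\small\noindent\textbf{MSC-classification:} 20E06; 20E08; 20F19; 20F65; 37B05.}

\tableofcontents

\section{Introduction and presentation of the results}

The Baumslag-Solitar group $\BS(m,n)=\la b,t\mid tb^mt\inv=b^n\ra$ is the fundamental group of a loop of infinite cyclic groups. Carderi, Gaboriau, Le Ma\^itre and Stalder \cite{CGLMS} computed the perfect kernel of its space of subgroups. When $|m|,|n|\geq2$, they also divided this kernel into countably many pieces on which conjugation is topologically transitive. The pieces are indexed by an arithmetic invariant, the phenotype.

In this article we extend both results to finite graphs of virtually polycyclic groups, with no restriction on the edge groups.

Throughout, $G$ is a countable group acting without inversion on a simplicial tree $T$, which need not be locally finite. We write $G_F$ for the pointwise stabilizer of a subset $F\subseteq T$, and $K=G_T$ for the kernel of the action.

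\subsection{The perfect kernel}

The space $\Sub(G)\subseteq\{0,1\}^G$ of subgroups of $G$ is compact. Its \defin{perfect kernel} $\PK(G)$ is its largest subset without isolated points. We set
\[
\X=\X(G,T)\coloneqq\overline{\{H\in\Sub(G)\colon \text{the graph }H\bs T\text{ is infinite}\}}.
\]
The equality $\PK(G)=\X$ was proved in \cite{CGLMS} for non-amenable Baumslag-Solitar groups. Bontemps extended it to the non-amenable \defin{generalized Baumslag-Solitar groups of rank $d$}, given by finite graphs of groups whose vertex and edge groups are all isomorphic to $\Z^d$ (see \cite{Bon1} for $d=1$ and \cite{Bon2} in general). In another direction, Azuelos and Gaboriau \cite{AG} proved that $\X\subseteq\PK(G)$ for minimal actions of general type in which some segment has a finite stabilizer. Our first theorem contains these results.

\begin{theoremintro}[see Section~\ref{sec:kernel}]\label{thA}
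Assume that $G\curvearrowright T$ is minimal and of general type, and that $G_\sigma$ is virtually polycyclic for some segment $\sigma$. Then $\X\subseteq\PK(G)$.

In particular, let $G$ be the fundamental group of a finite graph of virtually polycyclic groups. If $G$ is non-amenable and $T$ is the minimal subtree of its Bass-Serre tree, then
\[
\PK(G)=\{H\in\Sub(G)\colon H\bs T\text{ is infinite}\}.
\]
\end{theoremintro}

The vertex groups may thus be non-abelian, have torsion, and have different Hirsch lengths. For instance, by \cite{MSW}, the theorem applies to every finitely generated group quasi-isometric to a non-amenable Baumslag-Solitar group.

The inclusion $\PK(G)\subseteq\X$ only requires the vertex groups to be \defin{Noetherian}, meaning that all their subgroups are finitely generated. One would therefore like to have Theorem~\ref{thA} for all graphs of Noetherian groups. That statement is false, and so is its analogue for solvable groups.

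\begin{theoremintro}[see Section~\ref{sec:counter}]\label{thB}
There is a finitely generated group $G$ acting on the $4$-regular tree, with one orbit of vertices and with all vertex and edge stabilizers equal to one group $N$, such that $G/N$ is free of rank $2$ and some subgroup of $N$ is isolated in $\Sub(G)$. One can choose $N$ to be Noetherian. One can also choose $N$ to be finitely presented and metabelian.
\end{theoremintro}

As in \cite{Bon2}, we do not treat the amenable case. There the formula of Theorem~\ref{thA} already fails for $\BS(1,n)$, whose perfect kernel is empty.

\subsection{Dynamical partition of the perfect kernel}

An action on a space $Y$ is \defin{topologically $r$-transitive} if the diagonal action on $Y^r$ is topologically transitive. It is \defin{highly topologically transitive} if this holds for all $r$. For Baumslag-Solitar groups, the pieces of \cite{CGLMS} have this stronger property \cite{GLMS}, and the same holds for generalized Baumslag-Solitar groups of rank $1$ \cite{Bon1}. In rank $d$, Bontemps \cite{Bon2} obtained a countable partition into pieces with dense orbits from an abstract equivalence relation. She left open whether the partition can be made explicit, and whether high topological transitivity holds.

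We use the following description. Two subgroups $H,H'$ have the same \defin{germ} if
\[
H\cap G_F=H'\cap G_F\quad\text{for some finite set $F$ of vertices}.
\]
The group $G$ acts on germs by conjugation. The \defin{phenotype} $\PHE(H)$ is the orbit of the germ of $H$.

We call the action $G\curvearrowright T$ \defin{exceptional} if $K=G_F$ for some finite $F$ and $K$ contains its centralizer in $G$. An example is the action of $\Z^2\rtimes\SL_2(\Z)$ on the tree of $\SL_2(\Z)$. A faithful action of a non-trivial group is never exceptional.

\begin{theoremintro}[see Section~\ref{sec:decomp}]\label{thC}
Under the assumptions of the first part of Theorem~\ref{thA}, the phenotype partitions $\X$ into countably many non-empty, invariant, locally closed pieces. Assume moreover that the action is not exceptional.
\begin{enumerate}
\item Each piece contains a dense $G_\delta$ set of subgroups with dense conjugacy class.
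\item If the phenotype consists of a single germ, the action on the piece is highly topologically transitive. Otherwise, it is not topologically $2$-transitive.
\end{enumerate}
\end{theoremintro}

For graphs of polycyclic groups, a different partition takes care of the exceptional actions, and we obtain the following.

\begin{theoremintro}[see Section~\ref{sec:exceptional}]\label{thD}
Let $G$ be a non-amenable fundamental group of a finite graph of virtually polycyclic groups. Then $\PK(G)$ has a countable partition into invariant locally closed subsets, each containing a dense orbit.
\end{theoremintro}

A generalized Baumslag-Solitar group of rank $d$ commensurates its vertex groups. This defines its \defin{modular homomorphism} $\Delta\colon G\to\GL_d(\Q)$, which settles the question of high topological transitivity.

\begin{theoremintro}[see Section~\ref{sec:GBS}]\label{thE}
Let $G$ be a non-amenable generalized Baumslag-Solitar group of rank $d$. If $\Delta(G)$ consists of scalar matrices, the action on every piece $\PK(G)\cap\PHE\inv(q)$ is highly topologically transitive. Otherwise, $\PK(G)$ has no partition at all into invariant topologically $2$-transitive subsets.
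\end{theoremintro}

\subsection{An example: the case of \texorpdfstring{$\BS(m,n)$}{BS(m,n)}}

Let $|m|,|n|\geq2$, and let $|\cdot|_p$ be the $p$-adic valuation. The pointwise stabilizer of the ball of radius $R\geq1$ around the base vertex is of the form $\la b^{N_R}\ra$. We have $|N_R|_p=|m|_p$ if $|m|_p=|n|_p$, and $|N_R|_p\to\infty$ for the other primes. Hence, for $k,l\geq1$, the groups $\la b^k\ra$ and $\la b^l\ra$ have the same germ if and only if
\[
\max(|k|_p,|m|_p)=\max(|l|_p,|m|_p)\quad\text{whenever }|m|_p=|n|_p.
\]
This says exactly that $k$ and $l$ have the same $(m,n)$-phenotype in the sense of \cite{CGLMS}. The trivial germ corresponds to the infinite phenotype.

\subsection{Some ideas on the techniques of proofs}

The proofs in \cite{CGLMS,Bon1,Bon2} connect labeled graphs by paths, using the arithmetic of subgroups of $\Z^d$. We keep from these papers the idea of merging two subgroups with the same phenotype, but we work directly in the tree. As in \cite{AG,HMO}, the merging is done by ping-pong: we generate a group by $H$ and a distant conjugate $c^nH'c^{-n}$.

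When stabilizers are infinite, these two groups must meet the stabilizer of some intermediate edge in the same subgroup. We achieve this by taking for $c$ a hyperbolic element which centralizes the stabilizer of its axis. The main point is that such elements are abundant, unless the action is exceptional (Section~\ref{sec:stab}). They belong to the quasi-center, a notion borrowed from Burger and Mozes \cite{BM}. Germs likewise come from the theory of totally disconnected groups, where they are known as local classes \cite{CRW}.

\section{Preliminaries and notations}

\subsection{Actions on trees}

A \defin{segment} is a finite geodesic with at least one edge. An oriented edge $e$ cuts $T$ into two \defin{half-trees}, and $T_e$ is the one containing the target of $e$. An action is \defin{minimal} if it preserves no proper subtree. It is of \defin{general type} if there are two hyperbolic elements whose axes have no common end. In that case there is a unique minimal invariant subtree. We use the following standard facts, see \cite{CM,Pau,Ser}.

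\begin{lemma}\label{lem:trees}
Let $M\curvearrowright T$ be minimal and of general type.
\begin{enumerate}
\item Every segment lies in the axis of a hyperbolic element of $M$. In particular, half-trees are unbounded.
\item The finite index subgroups of $M$, and its normal subgroups that act non-trivially, are minimal and of general type.
\item $M$ contains a free group of rank $2$ acting freely. In particular, $[M,M]$ acts non-trivially.
\end{enumerate}
\end{lemma}

\begin{remark}\label{rem:amenable}
A group which is not of general type fixes a vertex, fixes an end, or preserves a line. It then has a subgroup of index at most $2$ that is an extension of a locally elliptic group by a cyclic group. So it is amenable if the vertex stabilizers are.
\end{remark}

\subsection{Polycyclic groups}

We refer to \cite{Seg}. A virtually polycyclic group is Noetherian and virtually torsion-free. A subgroup has finite index if and only if it has the same Hirsch length $h$ as the whole group. By a theorem of Mal'cev, every subgroup is closed in the profinite topology.

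The first step of the next proof is a special case of a result of \cite{CKRW}.

\begin{lemma}\label{lem:bound}
Let $D$ be a subgroup of a virtually polycyclic group $C$. The index $[E:E\cap D]$ is bounded as $E$ ranges over the subgroups of $C$ commensurable with $D$.
\end{lemma}

\begin{proof}
The commensurator $\Gamma$ of $D$ in $C$ contains every such $E$. Let $S$ be a finite symmetric generating set of $\Gamma$. The group $D_1\coloneqq D\cap\bigcap_{s\in S}s\inv Ds$ has finite index in $D$. By Mal'cev's theorem, there is a finite index normal subgroup $\Gamma_0$ of $\Gamma$ such that $D_0\coloneqq D\cap\Gamma_0\leq D_1$. Then $sD_0s\inv\leq D\cap\Gamma_0=D_0$ for all $s\in S$, so $D_0$ is normal in $\Gamma$.

Now $ED_0/D_0$ is a finite subgroup of the virtually torsion-free group $\Gamma/D_0$. Its order is therefore bounded, and it is at least $[E:E\cap D]$.
\end{proof}

\subsection{Subgroups with infinite quotient}

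If $H\leq G$ is finitely generated, the set of subgroups containing $H$ is open in $\Sub(G)$. Recall also that $\PK(G)$ is closed, and that it is the set of subgroups having no countable neighborhood.

In the next two lemmas, $G\curvearrowright T$ is minimal and of general type. We fix a vertex $x_0$ and denote by $S_H$ the convex hull of the orbit $Hx_0$.

\begin{lemma}\label{lem:thin}
Let $H\leq G$ be finitely generated. Then $H\bs T$ is infinite if and only if $H$ preserves a proper subtree. In this case, every half-tree contains a half-tree disjoint from $S_H$.
\end{lemma}

\begin{proof}
The distance to a proper invariant subtree is $H$-invariant and unbounded. So the existence of such a subtree forces $H\bs T$ to be infinite.

Conversely, assume that $H\bs T$ is infinite. The graph $H\bs S_H$ is finite, so $S_H\neq T$ and the distance to $T\sm S_H$ is bounded on $S_H$. Half-trees contain arbitrarily large balls, hence $S_H$ contains no half-tree. Given a half-tree $W$, shrink it so that $x_0\notin W$, and pick a vertex $v\in W\sm S_H$. If $f$ is the last edge of $[x_0,v]$, then $T_f$ is contained in $W$ and disjoint from $S_H$.
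\end{proof}

\begin{lemma}\label{lem:X}
A subgroup belongs to $\X$ if and only if all its finitely generated subgroups have infinite quotient. If the vertex stabilizers of $G$ are Noetherian, then every subgroup with finite quotient is finitely generated, and
\[
\PK(G)\subseteq\X=\{H\colon H\bs T\text{ is infinite}\}.
\]
\end{lemma}

\begin{proof}
The condition in the first assertion is closed, and it holds when $H\bs T$ is infinite. Every subgroup is a limit of its finitely generated subgroups, so the first assertion follows.

Assume that the vertex stabilizers are Noetherian and that $H\bs T$ is finite. By Bass-Serre theory, $H$ is finitely generated. The subgroups containing $H$ thus form a neighborhood of $H$. They all have finite quotient, so they are all finitely generated, and this neighborhood is countable.
\end{proof}

\section{Stabilizers of finite subtrees}\label{sec:stab}

From now on and until the end of Section~\ref{sec:decomp}, we assume that
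\begin{equation}\label{eq:standing}
\begin{gathered}
G\curvearrowright T\text{ is minimal and of general type,}\\
\text{and some segment has a virtually polycyclic stabilizer.}
\end{gathered}
\end{equation}
The letter $F$ stands for a finite set of vertices.

\subsection{A commensurated subgroup}

Among the segments with virtually polycyclic stabilizer, choose $\sigma_0$ so that $C\coloneqq G_{\sigma_0}$ has minimal Hirsch length. We call a segment \defin{deep} if its stabilizer is commensurable with $C$.

\begin{lemma}\label{lem:comm}
Every vertex lies in a deep segment. Consequently, $C\cap G_F$ has finite index in $C$ for every $F$, and $C$ is commensurated by $G$.
\end{lemma}

\begin{proof}
By the choice of $\sigma_0$, if a segment $\tau$ contains $g\sigma_0$, then $G_\tau$ has finite index in $gCg\inv$. Let $c$ be a hyperbolic element whose axis contains $\sigma_0$. Since $\sigma_0$ and $c^n\sigma_0$ lie in a common segment, $c^nCc^{-n}$ is commensurable with $C$. Given a vertex $v$, for $n$ large some segment contains both $v$ and $c^n\sigma_0$. This segment is deep.

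It follows that $C$ has finite orbits on $T$, which is the second assertion. The last one follows by taking $F=g^{\pm1}\sigma_0$.
\end{proof}

In particular, translates of deep segments are deep, and so are the segments containing a deep one.

\subsection{Rigid axes}

A line $\ell\subseteq T$ is \defin{rigid} if $G_\tau=G_\ell$ for all sufficiently long segments $\tau\subseteq\ell$.

\begin{lemma}\label{lem:rigid}
Let $c\in G$ be hyperbolic, and assume that its axis $\ell$ contains a deep segment.
\begin{enumerate}
\item If $G_\ell$ contains a finite index subgroup of $C$, then $\ell$ is rigid.
\item If $c$ centralizes a finite index subgroup of $C$, then $\ell$ is rigid, and it is the axis of a hyperbolic element which centralizes $G_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau_0\subseteq\ell$ be deep. In the first case $G_\ell$ has finite index in $G_{\tau_0}$, so after enlarging $\tau_0$ we have $G_{\tau_0}=G_\ell$. Since $c$ normalizes $G_\ell$, the same holds for each $c^n\tau_0$. Every long segment of $\ell$ contains one of these translates.

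Now let $C_0\leq C$ be a finite index subgroup centralized by $c$. It fixes a vertex $x$, hence also the convex hull of $\la c\ra x$, which contains $\ell$. So $\ell$ is rigid, and $C_0$ has finite index in $P\coloneqq G_\ell$. Let $P_0$ be the normal core of $C_0$ in $P$. Replacing $c$ by a power, we may assume that $c$ acts trivially on $P/P_0$.

For $p\in P$, the element $\delta(p)\coloneqq c\,(pc\inv p\inv)$ lies in $P_0$ and centralizes $P_0$. Thus $\delta$ is a $1$-cocycle of the finite group $P/P_0$ with values in the center $Z(P_0)$, and $c^kpc^{-k}=\delta(p)^kp$ for all $k$. For $k=|P/P_0|$, the cocycle $\delta^k$ is a coboundary. This gives $z\in Z(P_0)$ such that $c^kpc^{-k}=zpz\inv$ for all $p\in P$. The element $z\inv c^k$ centralizes $P$ and acts on $\ell$ as $c^k$ does.
\end{proof}

\subsection{The quasi-center}

The \defin{quasi-center} of the action is the normal subgroup
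\[
Q\coloneqq\{g\in G\colon g\text{ centralizes }G_F\text{ for some }F\}.
\]

\begin{theorem}\label{thm:QZ}
If the action is not exceptional, then $Q\curvearrowright T$ is minimal and of general type.
\end{theorem}

The proof relies on the following proposition.

\begin{proposition}\label{prop:N}
If $[C:K]=\infty$, then the elements of $G$ which centralize a finite index subgroup of $C$ form a normal subgroup that acts non-trivially on $T$.
\end{proposition}

\begin{proof}
They form a normal subgroup because $C$ is commensurated.

Choose a solvable finite index subgroup $E\leq C$ that minimizes $\sum_ih(E^{(i)})$, where $(E^{(i)})_{i\geq0}$ is the derived series. If $E_1\leq E$ has finite index, then $E_1^{(i)}$ has finite index in $E^{(i)}$ for all $i$. The natural map
\[
(E_1^{(i)}/E_1^{(i+1)})\otimes\Q\longrightarrow V_i\coloneqq(E^{(i)}/E^{(i+1)})\otimes\Q
\]
is then an isomorphism. Given $g\in G$, choose such an $E_1$ with $gE_1g\inv\leq E$. Conjugation by $g$ sends $E_1^{(i)}$ onto $(gE_1g\inv)^{(i)}$. Hence $G$ commensurates each $E^{(i)}$, and we get a representation $\rho\colon G\to\GL(\bigoplus_iV_i)$.

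Let $\mathbf A$ be the identity component of the Zariski closure of $\rho(E)$. It is solvable. It depends only on the commensurability class of $E$, so $\rho(G)$ normalizes it. The normal subgroup $\rho\inv(\mathbf A)$ of $G$ contains a finite index subgroup of $C$, and therefore acts non-trivially on $T$. By Lemma~\ref{lem:trees}, so do all the terms of its derived series. One of them lies in $\ker\rho$, hence $\ker\rho$ acts non-trivially.

Let $N_i$ be the set of elements of $\ker\rho$ which centralize a finite index subgroup of $E^{(i)}$. This is a normal subgroup of $G$, equal to $\ker\rho$ for large $i$.

\begin{claim}
We have $[N_{i+1},N_{i+1}]\leq N_i$.
\end{claim}

Take $g_1,g_2\in N_{i+1}$. Let $B$ be a finite index characteristic subgroup of $E^{(i+1)}$ centralized by both. Let $E_1\leq E$ have finite index and satisfy $g_jE_1g_j\inv\leq E$ for $j=1,2$. For $x\in E_1^{(i)}$, put $\delta_j(x)\coloneqq g_jxg_j\inv x\inv\in E^{(i)}$.

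Since $\rho(g_j)$ is trivial, $\delta_j(x)$ is a torsion element of the finitely generated abelian group $E^{(i)}/E^{(i+1)}$. So $\delta_j$ takes finitely many values modulo $B$. The set $\{x\colon\delta_j(x)\in B\}$ is the equalizer of two homomorphisms $E_1^{(i)}\to E^{(i)}/B$, and its left cosets are the fibers of $\delta_j$ modulo $B$. It is thus a finite index subgroup.

Let $x$ belong to both of these subgroups. As $x$ normalizes $B$, the element $\delta_j(x)=g_j(xg_j\inv x\inv)$ centralizes $B$, so it lies in $Z(B)$. We obtain
\[
(g_1g_2)x(g_1g_2)\inv=\delta_2(x)\delta_1(x)x=\delta_1(x)\delta_2(x)x=(g_2g_1)x(g_2g_1)\inv.
\]
Hence $g_1\inv g_2\inv g_1g_2$ centralizes a finite index subgroup of $E^{(i)}$, which proves the claim.

By Lemma~\ref{lem:trees} and descending induction, $N_0$ acts non-trivially on $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:QZ}]
By Lemma~\ref{lem:trees}, it is enough to show that $Q\not\leq K$.

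If $[C:K]$ is finite, then $K=G_F$ for some $F$. So $Q$ is the centralizer of $K$, which is not contained in $K$ by assumption.

If $[C:K]$ is infinite, Proposition~\ref{prop:N} and Lemma~\ref{lem:trees} give a hyperbolic element which centralizes a finite index subgroup of $C$ and whose axis $\ell$ contains $\sigma_0$. By Lemma~\ref{lem:rigid}, the line $\ell$ is rigid and some hyperbolic element centralizes $G_\ell$. This element belongs to $Q\sm K$.
\end{proof}

We can now replace finite sets of vertices by segments.

\begin{proposition}\label{prop:cofinal}
For every $F$, there is a deep segment $\sigma$ such that $G_\sigma\leq G_F$.
\end{proposition}

\begin{proof}
Every deep segment lies in a rigid line. Indeed, if the action is not exceptional, it lies in the axis of an element of $Q$, and Lemma~\ref{lem:rigid}(2) applies. If the action is exceptional, then $[C:K]$ is finite, and Lemma~\ref{lem:rigid}(1) applies to any axis containing it.

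Let $\tau_1,\tau_2$ be deep segments, contained in rigid lines $\ell_1,\ell_2$. Choose an end of $\ell_1$ and a different end of $\ell_2$. The line joining these two ends shares a ray with each $\ell_j$. By rigidity, it contains a deep segment $\tau$ with
\[
G_\tau\leq G_{\ell_1}\cap G_{\ell_2}\leq G_{\tau_1}\cap G_{\tau_2}.
\]
Each vertex of $F$ lies in a deep segment, so we conclude by induction on $|F|$.
\end{proof}

\section{Phenotype}

\subsection{Germs of subgroups}

We denote by $[H]$ the germ of $H$. We order germs by setting $[H]\leq[H']$ if $H\cap G_F\leq H'$ for some $F$. The action $g[H]=[gHg\inv]$ preserves this order, and $Q$ fixes every germ. Since $[H]=[H\cap C]$, there are only countably many germs.

Following the terminology of \cite{CGLMS}, we say that $H$ has \defin{finite phenotype} if $H\cap C$ has finite index in $C$. By Lemma~\ref{lem:comm}, this depends only on $\PHE(H)$.

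\begin{lemma}\label{lem:hopf}
Let $\gamma$ be a germ and $g\in G$. If $\gamma\leq g\gamma$, then $\gamma=g\gamma$.
\end{lemma}

\begin{proof}
Otherwise $\gamma<g\gamma<g^2\gamma<\cdots$. Write $\gamma=[D]$ with $D\leq C$, and set $D_k\coloneqq g^kDg^{-k}$. Given $n$, for $F\supseteq\sigma_0$ large enough we have
\[
D\cap G_F\lneq D_1\cap G_F\lneq\dots\lneq D_n\cap G_F\eqqcolon E.
\]
By Lemma~\ref{lem:comm}, the group $D_k\cap G_F$ has finite index in $D_k$. So all the groups in this chain have Hirsch length $h(D)$. Hence $E\leq C$ is commensurable with $D$, and $[E:E\cap D]=[E:D\cap G_F]\geq2^n$. For large $n$ this contradicts Lemma~\ref{lem:bound}.
\end{proof}

\begin{proposition}\label{prop:topology}
Let $\gamma$ be a germ and let $q=G\gamma$.
\begin{enumerate}
\item The set $\PHE\inv(q)$ is locally closed in $\Sub(G)$, and $\{H\colon[H]=\gamma\}$ is relatively open in it.
\item If the phenotype $q$ is finite, both sets are open in $\Sub(G)$.
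\item If $\gamma$ is the germ of the trivial subgroup, then $\PHE\inv(q)$ is closed.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\gamma=[D]$ with $D\leq C$. The groups $D\cap G_F$ are finitely generated, so the set
\[
U_\gamma\coloneqq\{H\colon[H]\geq\gamma\}=\bigcup_F\{H\colon H\geq D\cap G_F\}
\]
is open. By Lemma~\ref{lem:hopf}, distinct germs in $q$ are incomparable. Therefore
\[
\PHE\inv(q)=\bigcup_{\gamma'\in q}U_{\gamma'}\ \sm\bigcup_{\gamma'\in q,\ \delta>\gamma'}U_\delta
\quad\text{and}\quad
\{H\colon[H]=\gamma\}=\PHE\inv(q)\cap U_\gamma.
\]
This proves (1). It also proves (3), because the trivial germ is the smallest one. For (2), note that the condition $H\cap C=D$ is open when $D$ has finite index in $C$.
\end{proof}

\subsection{Merging subgroups}

\begin{definition}
A subgroup $M\leq G$ is \defin{admissible} for the germs $\gamma_1,\dots,\gamma_r$ in either of the following cases:
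\begin{itemize}
\item the action is not exceptional and $M=Q$;
\item the action is exceptional, $M\curvearrowright T$ is minimal and of general type, and $M$ fixes each $\gamma_i$.
\end{itemize}
\end{definition}

In the second case, the germ of $H$ carries the same information as $H\cap K$. So $M$ fixes $[H]$ exactly when it normalizes $H\cap K$.

For $R\geq0$, put $G[R]\coloneqq\{g\in G\colon d(x_0,gx_0)\leq R\}$. These sets exhaust $G$ and contain $G_{x_0}$. Two subgroups that agree on $G[R]$ thus have the same germ.

\begin{theorem}[Merging theorem]\label{thm:merge}
Let $M$ be admissible for $\gamma_1,\dots,\gamma_r$, and let $R\geq0$. For each $i$, let $H_i$ and $H_i'$ be finitely generated subgroups with germ $\gamma_i$ and infinite quotient. There are $g\in M$ and subgroups $L_1,\dots,L_r$ with infinite quotient such that, for all $i$,
\[
L_i\cap G[R]=H_i\cap G[R]\quad\text{and}\quad g\inv L_ig\cap G[R]=H'_i\cap G[R].
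\]
\end{theorem}

We need two lemmas. The first one collects what we use from Section~\ref{sec:stab}.

\begin{lemma}\label{lem:supply}
Let $M$ be admissible for $[H_1],\dots,[H_r]$, and let $F$ be given. There is a segment $\sigma$ with the following property. Every segment containing $\sigma$ lies in the axis $\ell$ of a hyperbolic element $c\in M$ such that $\ell$ is rigid, $G_\ell\leq G_F$, and $c$ normalizes each $H_i\cap G_\ell$.
\end{lemma}

\begin{proof}
In the exceptional case, first enlarge $F$ so that $G_F=K$. Take $\sigma$ from Proposition~\ref{prop:cofinal}. The action of $M$ is minimal and of general type, so every segment containing $\sigma$ lies in the axis $\ell$ of some $c\in M$. We have $G_\ell\leq G_\sigma\leq G_F$.

In the exceptional case $G_\ell=K$, and Lemma~\ref{lem:rigid}(1) shows that $\ell$ is rigid. In the other case, Lemma~\ref{lem:rigid}(2) shows that $\ell$ is rigid and lets us replace $c$ by an element centralizing $G_\ell$. The new element belongs to $Q$.
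\end{proof}

The second lemma is a version of the classical combination theorem for amalgams.

\begin{lemma}\label{lem:pingpong}
Let $e$ be an edge from $a$ to $b$. Let $H_1,H_2\leq G$ preserve subtrees $S_1\subseteq T_{\bar e}$ and $S_2\subseteq T_e$ respectively. Assume that $H_1\cap G_e=H_2\cap G_e$, and set $L\coloneqq\la H_1,H_2\ra$.
\begin{enumerate}
\item We have $d(gS_1,S_1)>d(a,S_1)$ for all $g\in L\sm H_1$, and $d(gS_2,S_2)>d(b,S_2)$ for all $g\in L\sm H_2$.
\item If $a$ has degree at least $3$ and $H_1\cap G_a\leq G_e$, and if $a\notin S_1$, then $L$ preserves a proper subtree.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A\coloneqq T_{\bar e}$, $B\coloneqq T_e$ and $D\coloneqq H_1\cap G_e$. The edges $he$, for $h\in H_1$, point away from $S_1$ and are at the same distance from it. Distinct ones thus define disjoint half-trees. Hence $hB\subseteq A$ for $h\in H_1\sm D$. In the same way, $kA\subseteq B$ for $k\in H_2\sm D$.

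Let $Y_1$ be the closed $d(a,S_1)$-neighborhood of $S_1$, and let $Y_2$ be the closed $d(b,S_2)$-neighborhood of $S_2$. Each $Y_j$ is an $H_j$-invariant subtree. Moreover $Y_2\subseteq B$, and $Y_1$ is disjoint from $H_1B$.

An element of $L\sm H_1$ can be written $g=hk_1h_1\cdots h_{n-1}k_nh'$, where $n\geq1$, $h,h'\in H_1$, $k_j\in H_2\sm D$ and $h_j\in H_1\sm D$. The inclusions above give $gY_1\subseteq hB$. This proves the first half of (1), and the second half is symmetric.

Similarly, every $L$-translate of $Y_2$ has the form $hk_1h_1\cdots k_nh_nY_2$ with $n\geq0$, so it lies in $hB$. The set $Y\coloneqq L(Y_1\cup Y_2)$ spans an $L$-invariant subtree, since $Y_1$ and $Y_2$ are joined by $e$. We have just seen that $Y\subseteq Y_1\cup H_1B$.

Under the assumptions of (2), there is a neighbor $v\neq b$ of $a$ with $d(v,S_1)=d(a,S_1)+1$. Then $v\notin Y_1$. If $v\in hB$ with $h\in H_1$, comparing distances to $S_1$ gives $v=hb$ and $a=ha$. So $h$ fixes $e$, which contradicts $v\neq b$. Hence $v\notin Y$.
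\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:merge}]
Choose $F$ such that $H_i\cap G_F=H_i'\cap G_F$ for all $i$, and let $\sigma$ be given by Lemma~\ref{lem:supply}. Write $S_i\coloneqq S_{H_i}$ and $S_i'\coloneqq S_{H'_i}$. By Lemma~\ref{lem:thin}, we can extend $\sigma$ in both directions to a segment $\tau$ whose two end edges, oriented outwards, define half-trees $W_-$ and $W_+$ disjoint from all the $S_i$ and $S_i'$.

Lemma~\ref{lem:supply} provides $c\in M$ with a rigid axis $\ell\supseteq\tau$, such that $c$ normalizes each of the groups
\[
D_i\coloneqq H_i\cap G_\ell=H_i'\cap G_\ell.
\]
Up to inverting $c$, it translates from $W_-$ to $W_+$. Fix $\lambda>R$ such that every segment of $\ell$ of length at least $\lambda$ has stabilizer $G_\ell$.

Say that a vertex $v\in\ell$ is \emph{far} if $d(v,\tau)\geq\lambda$. An element of $H_i$ fixing a far vertex $v$ fixes the geodesic from $v$ to $S_i$. This geodesic contains the part of $\ell$ between $v$ and $\tau$. The same applies to $H'_i$, so
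\begin{equation}\label{eq:far}
H_i\cap G_v=H_i'\cap G_v=D_i\quad\text{for every far vertex }v.
\end{equation}
The same equalities then hold for the edges of $\ell$ having a far endpoint.

Since $T$ is not a line, some vertex of $\ell$ has degree at least $3$. Translating it by a power of $c$, we get a far vertex $a\in W_+$ of degree at least $3$. Let $e$ be the edge of $\ell$ leaving $a$ in the direction of translation, and let $b$ be its target. Choose $n$ so large that $c^{-n}b$ is a far vertex of $W_-$, and put $g\coloneqq c^n$.

We have $T_e\subseteq W_+$ and $g\inv T_{\bar e}\subseteq W_-$. Hence $S_i\subseteq T_{\bar e}$ and $gS_i'\subseteq T_e$. Moreover, \eqref{eq:far} gives
\[
gH_i'g\inv\cap G_e=gD_ig\inv=D_i=H_i\cap G_e=H_i\cap G_a.
\]
So both parts of Lemma~\ref{lem:pingpong} apply to $L_i\coloneqq\la H_i,gH_i'g\inv\ra$. This group is finitely generated and preserves a proper subtree, so it has infinite quotient. Finally $x_0\in S_i\cap S'_i$, while $d(a,S_i)>R$ and $d(g\inv b,S'_i)>R$. Thus every element of $L_i\sm H_i$ or of $g\inv L_ig\sm H_i'$ moves $x_0$ by more than $R$.
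\end{proof}

As a first consequence, we extend the characterization of the phenotype by transitive actions given in \cite{CGLMS}.

\begin{corollary}
Assume that the action is not exceptional. Let $v_1,v_2$ be vertices, and let $D_j\leq G_{v_j}$ be finitely generated. There are $L\leq G$ and $g\in G$ such that $L\cap G_{v_1}=D_1$ and $g\inv Lg\cap G_{v_2}=D_2$ if and only if $\PHE(D_1)=\PHE(D_2)$.
\end{corollary}

\begin{proof}
The condition is necessary, since $[L]=[D_1]$ and $[g\inv Lg]=[D_2]$. Conversely, after conjugating $D_2$ and translating $v_2$, we may assume that $[D_1]=[D_2]$. Apply Theorem~\ref{thm:merge} with $R$ so large that $G[R]$ contains $G_{v_1}$ and $G_{v_2}$.
\end{proof}

\section{Perfect kernel and dense orbits}

\subsection{The perfect kernel}\label{sec:kernel}

For a germ $\gamma$, put $\X_\gamma\coloneqq\{H\in\X\colon[H]=\gamma\}$. This set is locally closed by Proposition~\ref{prop:topology}, so it is a Polish space. It is non-empty, since it contains a subgroup of $C$.

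\begin{theorem}\label{thm:transitive}
If $M$ is admissible for $\gamma_1,\dots,\gamma_r$, then the diagonal action of $M$ on $\X_{\gamma_1}\times\dots\times\X_{\gamma_r}$ is topologically transitive. Moreover, no $\X_{\gamma_i}$ has an isolated point.
\end{theorem}

\begin{proof}
Each $H\in\X_\gamma$ is an increasing union of finitely generated subgroups containing $H\cap C$. These have germ $\gamma$, and they have infinite quotient by Lemma~\ref{lem:X}. So the finitely generated subgroups with infinite quotient are dense in $\X_\gamma$. The first assertion now follows from Theorem~\ref{thm:merge}, applied with $R$ large.

Let $\gamma=\gamma_i=[D]$ with $D\leq C$, and take $c$ and $\ell$ from Lemma~\ref{lem:supply} for the subgroup $D$. The groups $D\cap G_\ell$ and $\la D\cap G_\ell,c\ra$ are distinct and preserve $\ell$. Both meet $G_\ell$ in $D\cap G_\ell$, so both belong to $\X_\gamma$ by rigidity. Thus $\X_\gamma$ has at least two points. If $H$ were isolated in $\X_\gamma$, no element of $M$ could send the open set $\{(H,H)\}$ to meet $\{H\}\times(\X_\gamma\sm\{H\})$. This would contradict the first assertion for the pair $(\gamma,\gamma)$.
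\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
By Theorem~\ref{thm:transitive}, we have $\X_\gamma\subseteq\PK(G)$ as soon as some subgroup is admissible for $\gamma$. If the action is not exceptional, this holds for every germ, and $\X\subseteq\PK(G)$.

Assume that the action is exceptional, and let $H$ have infinite quotient. The group $K\leq C$ is virtually polycyclic. Let $K_n$ be the intersection of its subgroups of index at most $n$, which is a characteristic subgroup of finite index. The group $HK_n$ has the same quotient as $H$. The subgroup $HK_n\cap K$ has finite index in $K$, so it has finitely many conjugates in $G$. Its normalizer therefore has finite index in $G$, and is admissible for $[HK_n]$. Hence $HK_n\in\PK(G)$.

By Mal'cev's theorem, $\bigcap_n(H\cap K)K_n=H\cap K$. So the decreasing sequence $(HK_n)$ converges to $H$. Since $\PK(G)$ is closed, we get $H\in\PK(G)$ and then $\X\subseteq\PK(G)$.

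For the second part, the action is of general type by Remark~\ref{rem:amenable}. We combine the first part with Lemma~\ref{lem:X}.
\end{proof}

\subsection{Phenotypical decomposition}\label{sec:decomp}

\begin{proof}[Proof of Theorem~\ref{thC}]
The piece of phenotype $q$ is $\bigsqcup_{\gamma\in q}\X_\gamma$. By Proposition~\ref{prop:topology}, it is locally closed and each $\X_\gamma$ is open in it. It is non-empty and invariant, and there are countably many pieces.

Assume that the action is not exceptional, and fix $\gamma\in q$. Every non-empty open subset of the piece has a translate meeting $\X_\gamma$, and $Q$ is topologically transitive on $\X_\gamma$. So $G$ is topologically transitive on the piece. As the piece is Polish, the Baire theorem gives (1).

If $q=\{\gamma\}$, Theorem~\ref{thm:transitive} shows that $Q$ is topologically transitive on $\X_\gamma^r$ for all $r$. If $q$ contains a germ $\gamma'\neq\gamma$, no translate of the open set $\X_\gamma\times\X_\gamma$ meets the open set $\X_\gamma\times\X_{\gamma'}$. This proves (2).
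\end{proof}

\subsection{Exceptional actions}\label{sec:exceptional}

We use the theorem of Wehrfritz \cite{Weh} that the outer automorphism group of a virtually polycyclic group embeds in some $\GL_n(\Z)$. By the Tits alternative and Mal'cev's theorem on solvable subgroups of $\GL_n(\Z)$, its amenable subgroups are virtually polycyclic.

\begin{proof}[Proof of Theorem~\ref{thD}]
By Theorems~\ref{thA} and~\ref{thC}, we may assume that the action is exceptional. It is enough to cover $\X=\PK(G)$ by countably many closures $Z_1,Z_2,\dots$ of orbits contained in $\X$. Indeed, the sets $Z_k\sm\bigcup_{j<k}Z_j$ are then invariant and locally closed, and each non-empty one contains the orbit defining $Z_k$.

There are only countably many finitely generated subgroups. So it remains to cover the subgroups $H\in\X$ which are not finitely generated. Since $G/K$ embeds in $\mathrm{Out}(K)$, the amenable subgroups of $G$ are finitely generated. By Remark~\ref{rem:amenable}, the group $H$ is thus of general type. Let $T_H$ be its minimal subtree.

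We define subgroups $G_j\geq H$ with minimal subtrees $T_j\supseteq T_H$, starting from $G_0=G$ and $T_0=T$. Each action $G_j\curvearrowright T_j$ satisfies \eqref{eq:standing}. Let $D_j$ be the kernel of $H\curvearrowright T_j$. We stop if $G_j\curvearrowright T_j$ is not exceptional, or if $D_j$ is normal in $G_j$. Otherwise, we let $G_{j+1}$ be the normalizer of $D_j$ in $G_j$.

We have $T_{j+1}\subseteq T_j$, so $D_j\leq D_{j+1}$, and the process stops if equality holds. All the $D_j$ lie in the stabilizer of a vertex of $T_H$, which is Noetherian. Hence the process stops at some step $j$.

The graph $H\bs T_j$ is infinite by Lemma~\ref{lem:X}. So $H$ belongs to $Y\coloneqq\X_\gamma(G_j,T_j)$, where $\gamma$ is the germ of $H$ for the action $G_j\curvearrowright T_j$. For this action, either the quasi-center or $G_j$ itself is admissible for $\gamma$. By Theorem~\ref{thm:transitive} and the Baire theorem, $Y$ lies in the closure of the orbit of one of its points. Moreover $Y\subseteq\X$, because an infinite quotient of $T_j$ forces an infinite quotient of $T$.

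Finally, $Y$ is determined by the finitely generated groups $D_0,\dots,D_{j-1}$ and the germ $\gamma$. Only countably many such sets $Y$ occur.
\end{proof}

\subsection{Generalized Baumslag-Solitar groups}\label{sec:GBS}

\begin{proof}[Proof of Theorem~\ref{thE}]
Here $C\simeq\Z^d$, and we write it additively. Whenever $x$ and $gxg\inv$ both lie in $C$, we have $gxg\inv=\Delta(g)x$ in $C\otimes\Q$.

Assume first that $\Delta(G)$ consists of scalar matrices. The action is not exceptional. Otherwise, the vertex groups would all equal $K$, since they centralize it, and the non-abelian free group $G/K$ would embed in $\Delta(G)$. By Theorem~\ref{thC}, it remains to show that each $g\in G$ fixes the germ of each $D\leq C$.

Write $\Delta(g)=u/v$ with $u,v$ coprime integers. Let $\bar D$ be the preimage in $C$ of the torsion subgroup of $C/D$, and take $k>|\bar D/D|$. The group $U\coloneqq\bigcap_{|j|\leq k}g^jCg^{-j}$ is of the form $G_F$. If $x\in U$, then $(u/v)^{\pm k}x\in C$. So there is $y\in C$ with
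\[
x=(uv)^ky\quad\text{and}\quad gxg\inv=u^{k+1}v^{k-1}y.
\]
By the choice of $k$, each of these two elements belongs to $D$ if and only if the class of $y$ in $C/D$ is killed by a power of $uv$. Thus $D\cap U=g\inv Dg\cap U$, as required.

Assume now that some $\Delta(g)$ is not scalar. Choose $x\in C\cap g\inv Cg$ such that $x$ and $x'\coloneqq gxg\inv$ are linearly independent. The degrees of $T$ are bounded. Let $p$ be a prime, larger than all these degrees, such that $x$ and $x'$ remain independent in $C/pC$. Then $p$ divides none of the indices $[C:C\cap G_F]$.

Set $D\coloneqq\Z x+pC$. Given $F$, let $m\coloneqq[C:C\cap G_{g\inv F}]$. The element $mx'=g(mx)g\inv$ lies in $gDg\inv\cap G_F$. It does not lie in $D$, since $m$ is prime to $p$. Hence $\gamma\coloneqq[D]$ differs from $g\gamma$.

The group $D$ has finite phenotype, so $\X_\gamma$ and $\X_{g\gamma}$ are open in $\PK(G)$ by Proposition~\ref{prop:topology}. Any invariant subset containing $D$ meets both. As no translate of $\X_\gamma\times\X_\gamma$ meets $\X_\gamma\times\X_{g\gamma}$, such a subset is not topologically $2$-transitive.
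\end{proof}

\section{Beyond polycyclic groups}\label{sec:counter}

We now prove Theorem~\ref{thB}. In both examples, we build a finitely generated group $G$ with a normal subgroup $N$ such that $G/N$ is free of rank $2$, and we let $G$ act on the Cayley tree of $G/N$. Every subgroup of $N$ has infinite quotient, so an isolated one contradicts the conclusion of Theorem~\ref{thA}.

\subsection{A metabelian example}

The action of $\SL_2(\Z[1/2])$ on the Bruhat-Tits tree of $\SL_2(\Q_2)$ is of general type, and $\SL_2(\Z)$ fixes a vertex \cite{Ser}. So there is a free subgroup $\Phi\leq\SL_2(\Z[1/2])$ of rank $2$ with $\Phi\cap\SL_2(\Z)=\{1\}$. Put
\[
V\coloneqq\Z[1/2]^2,\qquad N\coloneqq V\rtimes\la2I\ra,\qquad G\coloneqq V\rtimes(\la2I\ra\times\Phi).
\]
The group $N$ is metabelian. It is an ascending HNN extension of $\Z^2$, hence finitely presented.

\begin{proposition}
The subgroup $\Z^2\leq V$ is isolated in $\Sub(G)$.
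\end{proposition}

\begin{proof}
Suppose that $H\cap V=\Z^2$. The linear part $2^kA$ of an element of $H$, with $A\in\Phi$, then lies in $\GL_2(\Z)$. Taking determinants gives $k=0$, and then $A=1$. So $H=\Z^2$.

Consequently, a subgroup properly containing $\Z^2$ contains an element of $V\sm\Z^2$. Since $V/\Z^2$ is a $2$-group, it contains one of $(\frac12,0)$, $(0,\frac12)$, $(\frac12,\frac12)$. Containing $\Z^2$ and avoiding these three elements is an open condition.
\end{proof}

\subsection{A Noetherian example}

We follow Ol'shanskii's scheme for constructing Tarski monsters \cite{Ols}, inside a normal subgroup as in \cite{BO}. Groups of this kind with prescribed outer automorphisms were built by Obraztsov \cite{Obr}. We include the construction because we also need a malnormal cyclic subgroup.

Let $\Gamma$ be torsion-free and hyperbolic relative to a finite family $\mathcal P$ of infinite cyclic subgroups. Then $\Gamma$ is hyperbolic. We use the following results, all recalled in \cite[Section~2]{Min}.
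\begin{enumerate}[label=(\roman*)]
\item If $P,P'\in\mathcal P$ and $P\cap gP'g\inv\neq\{1\}$, then $P=P'$ and $g\in P$.
\item If $u$ is not conjugate into a member of $\mathcal P$, the maximal cyclic subgroup containing $u$ can be added to $\mathcal P$.
\item (Osin \cite[Theorem~2.4]{Osi}, in the form given in \cite{Min}.) Let $S\leq\Gamma$ be suitable and let $\Theta\subseteq\Gamma$ be finite. There is an epimorphism $\eta\colon\Gamma\to\Gamma'$, injective on $\bigcup\mathcal P$, such that $\Gamma'$ is torsion-free and hyperbolic relative to $\eta(\mathcal P)$, and $\eta(\Theta)\subseteq\eta(S)$. Its kernel is normally generated by elements of $\Theta S$.
\end{enumerate}
Here $S$ is \defin{suitable} if it contains two elements which are not conjugate into members of $\mathcal P$, have no conjugate non-zero powers, and whose maximal cyclic subgroups meet trivially. In our setting every non-abelian subgroup is suitable. Indeed, it contains an infinite set of non-trivial elements, no two of which have conjugate non-zero powers \cite[Section~3]{Ols}.

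\begin{proposition}
There is a finitely generated group $G$ with a normal subgroup $N=\la a,b\ra$ such that $G/N$ is free of rank $2$, every proper subgroup of $N$ is cyclic, and $\la a\ra$ is isolated in $\Sub(G)$.
\end{proposition}

\begin{proof}
Let $\Gamma_0$ be the free group on $a,b,x,y$, with $\mathcal P=\{\la a\ra,\la b\ra\}$. Let $\pi$ be the retraction onto the free group on $x,y$ which kills $a$ and $b$. We build successive quotients of $\Gamma_0$, keeping the same names for the images of elements. We apply (iii) only with $S$ and $\Theta$ inside $\ker\pi$, so $\pi$ factors through every quotient.

First apply (iii) with $S=\la a,b\ra$, taking for $\Theta$ the conjugates of $a$ and $b$ by $x^{\pm1}$ and $y^{\pm1}$. In the quotient, $\la a,b\ra$ is normal, hence equal to $\ker\pi$.

Next, enumerate all pairs $(u,v)$ of words in $a^{\pm1},b^{\pm1}$, and treat them in turn. If $u$ is not conjugate into a member of the current family $\mathcal P$, enlarge $\mathcal P$ by (ii). Then, if $u$ and $v$ do not commute, apply (iii) with $S=\la u,v\ra$ and $\Theta=\{a,b\}$.

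Let $G$ be the direct limit, and let $N\coloneqq\la a,b\ra=\ker\pi$. Every relation of $G$ holds at a finite stage. By (i), the group $\la a\ra$ is therefore infinite and malnormal in $G$, and it does not contain $b$. For the same reason, each non-trivial element of $N$ has a cyclic centralizer. By construction, any two non-commuting elements of $N$ generate $N$. So the proper subgroups of $N$ are abelian, hence cyclic.

Finally, let $H$ properly contain $\la a\ra$, and pick $g\in H\sm\la a\ra$. By malnormality, the elements $a$ and $gag\inv$ of $N$ do not commute. So $H\geq N$. Thus $\la a\ra$ is the only subgroup containing $a$ and not $b$.
\end{proof}

This group $N$ is Noetherian, which completes the proof of Theorem~\ref{thB}.

\end{document}
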